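# A short proof of the local recognition of the Weyl graph of type $F_4$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Overview

How much of a graph can be recovered from the neighborhoods of its vertices? Straub [Str08], in part jointly with Gramlich and Hall, studied this question for the Weyl graphs $\mathbb W(M)$, the commuting graphs on the reflections of Weyl groups. The main case is $F_4$. Infinitely many connected graphs look locally like $\mathbb W(F_4)$, but each of four tightness conditions leaves just two of them, and both have automorphism group $W(F_4)/Z$ [Str08, Theorem 2.45]. We give a short proof of this result in full, as Theorem 2.3.

The proof in [Str08] builds the graphs on 24 vertices one vertex at a time and needs two further labeling arguments for the condition $\mu=3$. It relies on SAGE and GAP to tell the two graphs apart, to identify one with $\mathbb W(F_4)$, and to find their automorphism groups. The journal version [GHS10] uses the same construction, describes the second graph as a twisted copy of the first, and refers to the thesis for $\mu=3$.

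We replace the construction and the computations by a single exchange rule. It shows that the graph is determined by the parity of the number of edges on six suitably chosen vertices. It also shows that two graphs of equal parity admit exactly $12\cdot8\cdot6=576$ isomorphisms. The second graph arises from $\mathbb W(F_4)$ by complementing all edges between short and long vertices, so the two graphs have the very same automorphisms.

The decomposition into 4-cliques that we start from is due to [Str08]. Complementing the edges across a cut is Seidel switching [vLS66]. Complementing edges between cliques occurs in [GHS10] and, for $E_8$, in [Sch22]. The parity argument is of the kind used by Mermin [Mer90], Peres [Per91], and Cai, Fürer and Immerman [CFI92]. Indeed, the two graphs are the magic square graphs of [AMR+19], see Remark 2.7. No result of these papers is used in our proofs.

#### 1.1.1 Organization

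The main theorem is proved in Sections 2.2 and 2.3. Sections 2.1 and 3, which are independent of these, give short proofs of two companion results of [Str08]: the recognition of the graph $\mathbb W(B_n)$ and that of the group $W(F_4)$.

#### 1.1.2 General notations

Graphs are simple and nonempty, but need not be finite. Adjacency is written $\perp$. The *local graph* $v^\perp$ is the subgraph induced on the neighbors of $v$.

In a *bichromatic* graph each vertex has one of two *types*, short or long, and isomorphisms preserve types. A short (long) *component* is a component of the subgraph induced on the short (long) vertices. We say that $\Gamma$ is *locally like* $\Lambda$ if its local graphs at short and at long vertices are isomorphic to the corresponding ones of $\Lambda$.

### 1.2 Coxeter groups

The vertices of $\mathbb W(M)$ are the reflections of $W(M)$, short or long according to their roots. Two of them are adjacent if their roots are orthogonal. We use the following standard facts, see [Hum90, Chapters 1 and 2].

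- The roots of $B_n$ are $\pm\varepsilon_i$ (short) and $\pm\varepsilon_i\pm\varepsilon_j$ (long). The group $W(B_n)$ consists of the signed permutations, and its reflections of a given type are conjugate. Exchanging the types gives $W(C_n)$.
- The roots of $F_4$ are those of $B_4$ and the short roots $\frac12(\pm1,\pm1,\pm1,\pm1)$, so $\mathbb W(F_4)$ has 24 vertices. The roots orthogonal to a short root form a system of type $B_3$, and those orthogonal to a long root form one of type $C_3$.
- The group $W(F_4)$ has order 1152 and center $Z=\{\pm1\}$. It is presented by four involutions $a,b,c,d$ subject to
$$(ab)^3=(bc)^4=(cd)^3=(ac)^2=(ad)^2=(bd)^2=1. \tag{1.1}$$

Thus $\mathbb W(B_n)$ consists of a clique of $n$ short vertices and, for each pair $p$ of these, two long vertices whose short nonneighbors are exactly the members of $p$. Distinct long vertices are adjacent when their pairs are equal or disjoint. The local graph at a short vertex is $\mathbb W(B_{n-1})$. At a long vertex it is $\mathbb W(B_{n-2})$ with one more long vertex joined to all the others.

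## 2 Local recognition of graphs

### 2.1 Local recognition of $\mathbb W(B_n)$

The next result is [Str08, Theorem 2.29] for $n\geqslant6$. The case $n=5$ was added in [GHS10] by a separate argument.

**Theorem 2.1.** *For $n\geqslant5$, a connected bichromatic graph $\Gamma$ that is locally like $\mathbb W(B_n)$ is isomorphic to $\mathbb W(B_n)$.*

**Proof.** The short components are $n$-cliques. The short neighbors of a long vertex form an $(n-2)$-clique, so they lie in one short component. As $n\geqslant5$, the long local graph shows that adjacent long vertices have a common short neighbor, and hence determine the same short component. By connectedness there is only one short component $X$.

For a long vertex $y$ let $p(y)$ be its pair of nonneighbors in $X$. Let $x\in X$. From $x^\perp\cong\mathbb W(B_{n-1})$ we see that each pair avoiding $x$ equals $p(y)$ for exactly two $y$. We also see that distinct long vertices whose pairs avoid $x$ are adjacent precisely when these pairs are equal or disjoint. Any two pairs avoid some $x\in X$, so $\Gamma\cong\mathbb W(B_n)$. □

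### 2.2 Graphs locally like $\mathbb W(F_4)$

By Section 1.2, a bichromatic graph is locally like $\mathbb W(F_4)$ if and only if every local graph $v^\perp$ has the following form. It consists of a triangle $v_1,v_2,v_3$ of the type of $v$ and three disjoint edges $E_1,E_2,E_3$ of the opposite type, and its only further edges join each $v_i$ to both ends of $E_i$.

In particular, the short and long components are 4-cliques. We call them *blocks*. A vertex *meets* a block of the opposite type if it has a neighbor there. No edges run between the $E_i$, so they lie in three different blocks. The local condition can therefore be restated as follows.

**Lemma 2.2.** *A bichromatic graph is locally like $\mathbb W(F_4)$ if and only if its short and long components are 4-cliques and the following hold for every vertex $v$.*

(a) *The vertex $v$ meets exactly three blocks and has two neighbors in each.*

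(b) *The other three vertices in the block of $v$ can be labeled $v_B$, with $B$ running over the blocks met by $v$, such that the common neighbors of $v$ and $v_B$ of the opposite type are exactly the two neighbors of $v$ in $B$.* □

The labeling in (b) is unique. We note one consequence of (b):

(c) Two adjacent vertices of the same type have exactly two common neighbors of the opposite type, and these are adjacent.

### 2.3 Recognition results for $\mathbb W(F_4)$

Following [Str08], we call $\Gamma$ *tightly connected* if every vertex meets every block of the opposite type. We write $\mu=3$ if any two vertices of the same type at distance 2 have exactly three common neighbors.

Let $\Gamma'$ be the graph obtained from $\Gamma$ by exchanging adjacency and nonadjacency for all pairs consisting of a short and a long vertex.

**Theorem 2.3.** *Let $\Gamma$ be a connected bichromatic graph, locally like $\mathbb W(F_4)$, which satisfies at least one of the following conditions:*

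- $|\Gamma|=24$;
- *$\Gamma$ is tightly connected;*
- *$\Gamma$ has diameter 2;*
- $\mu=3$.

*Then $\Gamma$ is isomorphic to exactly one of $\mathbb W(F_4)$ and $\mathbb W(F_4)'$. Both graphs are locally like $\mathbb W(F_4)$, satisfy all four conditions, and have automorphism group isomorphic to $W(F_4)/Z$.*

The graph $\mathbb W(F_4)'$ is the one called $\Gamma_{24b}$ in [Str08] and the twisted copy in [GHS10]. We check this after the proof.

Call a graph *tight* if it is locally like $\mathbb W(F_4)$ and has exactly three blocks of each type. The proof consists of three propositions.

**Proposition 2.4.** *Under the hypotheses of Theorem 2.3, $\Gamma$ is tight.*

**Proof.** By (a) there are at least three blocks of each type. There are exactly three if $|\Gamma|=24$ or if $\Gamma$ is tightly connected.

Let $\Gamma$ have diameter 2, and suppose that a vertex $v$ in a block $A$ does not meet a block $B$ of the opposite type. Each vertex of $B$ has a common neighbor with $v$. This neighbor lies in $A\cup B$ but not in $B$, so it lies in $A$. By (a) there are then eight edges between $B$ and $A$. But the three vertices of $A\setminus\{v\}$ account for at most six. Hence $\Gamma$ is tightly connected.

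Let $\mu=3$. For a short vertex $x$ let $N(x)$ be the set of the three blocks it meets. Suppose that $x,x'$ are nonadjacent short neighbors of a long vertex $y$. Their three common neighbors are long, and by (c) no two of them are adjacent. So they lie in three different blocks, and $N(x)=N(x')$.

The short neighbors of $y$ induce three disjoint edges, so any two of them are nonadjacent to a third. Thus $N$ takes the same value on all six. Call this value $N(y)$, and note that it contains the block of $y$. Now $N$ agrees on the two ends of every edge of mixed type, and hence, by (c), of every edge. As $\Gamma$ is connected, $N$ is constant, so there are just three long blocks. By symmetry there are just three short ones. □

In a tight graph, $v$ and $v_B$ both have two neighbors in every block of the opposite type. By (b) they have the same pair of neighbors in $B$, and complementary pairs in the other two blocks. This is the *exchange rule*: for every $w$ of type opposite to $v$,

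$$\text{replacing } v \text{ by } v_B \text{ preserves adjacency to } w \text{ if } w\in B, \text{ and reverses it if } w\notin B. \tag{2.1}$$

A *transversal* is a set consisting of one vertex from each of the six blocks.

**Proposition 2.5.** *Let $\Gamma$ be tight.*

(i) *Two nonadjacent vertices of the same type have exactly one common neighbor in each block of the opposite type.*

(ii) *The number of edges on a transversal has the same parity for all transversals. We call it the* parity *of $\Gamma$.*

(iii) *The graph $\Gamma'$ is tight, has the other parity, and has the same automorphisms as $\Gamma$.*

**Proof.** (i) Let $v,w$ be the two vertices, let $A$ be the block of $v$, and let $u$ be a neighbor of $v$ in the given block. By (2.1), the second neighbor of $v$ in that block is $u_A$, and exactly one of $u,u_A$ is adjacent to $w\notin A$.

(ii) Any two transversals are linked by replacements $v\mapsto v_B$. By (2.1), each replacement reverses exactly two adjacencies within the transversal.

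(iii) Passing to $\Gamma'$ preserves the blocks, (a) and (2.1), and (2.1) implies (b). So $\Gamma'$ is tight. A transversal with $e$ edges in $\Gamma$ has $9-e$ edges in $\Gamma'$. Finally, a type-preserving permutation preserves adjacency in $\Gamma$ exactly when it does so in $\Gamma'$. □

**Proposition 2.6.** *Between two tight graphs of the same parity there are exactly 576 isomorphisms.*

**Proof.** Define a *frame* to be an ordered transversal $(x_1,x_2,x_3,y_1,y_2,y_3)$, with the $x_i$ short and the $y_j$ long, such that
$$x_i\perp y_j\qquad\text{for all }(i,j)\neq(3,3).$$
The remaining adjacency is given by the parity: $x_3\perp y_3$ if and only if the graph is odd.

We count frames using Proposition 2.5(i). There are $12\cdot8$ choices for $x_1,x_2$. The vertices $y_1,y_2,y_3$ are their three common neighbors, in any of 6 orders. Then $x_3$ is the unique common neighbor of $y_1,y_2$ in the third short block. So every tight graph has 576 frames.

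A frame gives each vertex a name. Let $X_i$ and $Y_j$ be the blocks of $x_i$ and $y_j$, and for $i,j\in\{1,2,3\}$ put
$$x_{i,0}=x_i,\qquad x_{i,j}=(x_i)_{Y_j},\qquad y_{j,0}=y_j,\qquad y_{j,i}=(y_j)_{X_i}.$$
By (b) this lists each vertex once. By (2.1), the adjacency of $x_{i,a}$ and $y_{j,b}$ is that of $x_i$ and $y_j$, reversed once if $a\notin\{0,j\}$ and once if $b\notin\{0,i\}$. Thus adjacency depends only on the names and the parity.

Fix a frame of the first graph. For each frame of the second, matching equal names is therefore an isomorphism. Every isomorphism arises in this way from exactly one frame, because it maps frames to frames and respects the labeling in (b). □

**Proof of Theorem 2.3.** The graph $\mathbb W(F_4)$ has 24 vertices, so it is tight. By Proposition 2.5(iii), $\mathbb W(F_4)'$ is tight of the other parity. Parity is invariant under isomorphisms, so Propositions 2.4 and 2.6 show that $\Gamma$ is isomorphic to exactly one of these graphs. Both satisfy all four conditions, by (a) and Proposition 2.5(i).

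The group $W(F_4)$ acts on $\mathbb W(F_4)$ by conjugation. The kernel is $Z$, since the reflections generate the group. Thus $W(F_4)/Z$, of order 576, embeds in $\operatorname{Aut}(\mathbb W(F_4))$, which has order 576 by Proposition 2.6. So the two groups coincide, and by Proposition 2.5(iii) this is also the automorphism group of $\mathbb W(F_4)'$. □

It remains to match the names used in the literature. The twisted copy of [GHS10] arises from $\mathbb W(F_4)$ by complementing the edges between one short and one long block. This preserves (a) and (2.1), and changes the number of edges on each transversal by one. The result is therefore isomorphic to $\mathbb W(F_4)'$.

Next, $\mathbb W(F_4)$ is odd, because the roots
$$\varepsilon_4,\quad \tfrac12(1,1,1,1),\quad \tfrac12(1,1,1,-1),\qquad \varepsilon_1-\varepsilon_2,\quad\varepsilon_1-\varepsilon_3,\quad\varepsilon_2-\varepsilon_3$$
give a transversal with nine edges. The tight graph $\Gamma_{24b}$ is even: in the adjacency lists of [Str08, Appendix A.1.3], the vertices $x_1,x_5,x_{12},y_{4,3},y_{4,2},y_{3,2}$ form a transversal without edges. Hence $\Gamma_{24b}\cong\mathbb W(F_4)'$.

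**Remark 2.7.** Prescribe the three row sums and three column sums of a $3\times3$ matrix over $\mathbb F_2$. Take as short vertices the solutions of the individual row equations, and as long vertices those of the individual column equations. Join two solutions if they disagree in a shared entry. These are the magic square graphs of [AMR+19].

Two solutions of one equation agree in exactly one entry, so these graphs are tight. A transversal without edges is a solution of the whole system. The solvable systems therefore give $\mathbb W(F_4)'$, and the unsolvable ones give $\mathbb W(F_4)$.

## 3 Group theoretic applications

In [Str08, Theorem 3.13] the graph theorem is used to recognize $W(F_4)$ from its reflection centralizers. A second approach, suggested by Van Maldeghem, derives a presentation and evaluates it in GAP [Str08, Remark 3.14]. We follow that suggestion, but choose generators for which the Coxeter relations can be read off directly. The assumption in [Str08] that $x$ and $y$ are not conjugate is not needed.

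**Theorem 3.1.** *Let $x,y$ be involutions of a group $G=\langle J,K\rangle$, where*

- *$C_G(x)=\langle x\rangle\times J$ and $C_G(y)=\langle y\rangle\times K$, with $J\cong W(B_3)$ and $K\cong W(C_3)$;*
- *$x$ is a short reflection of $K$, and $y$ is a long reflection of $J$;*
- *there are $x_1,y_1\in J\cap K$ such that, in both $J$ and $K$, $x_1$ is a short and $y_1$ a long reflection;*
- *some short reflection $x_0\neq x,x_1$ of $K$ commutes with some long reflection $y_0\neq y,y_1$ of $J$.*

*Then $G\cong W(F_4)$.*

**Proof.** The elements $x_1,y_1\in K$ commute with $y$, and $y_1\neq y$ because $y\notin K$. After a signed permutation of coordinates, the reflections $y,y_1,x_1,y_0$ of $J$ therefore belong to the roots
$$\varepsilon_1-\varepsilon_2,\qquad \varepsilon_1+\varepsilon_2,\qquad\varepsilon_3,\qquad\varepsilon_2-\varepsilon_3.$$
So $y,y_0,x_1$ are Coxeter generators of $J$, with $(yy_0)^3=(y_0x_1)^4=1$. Changing the sign of $\varepsilon_1$ shows the same for $y_1,y_0,x_1$. The symmetric argument shows that $x_1,x_0,y_1$ generate $K$ and that $(x_1x_0)^3=1$.

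As $y_1\in J$, we obtain $G=\langle y,y_0,x_1,x_0\rangle$. Moreover, $y$ commutes with $x_1,x_0\in K$, and $y_0$ commutes with $x_0$. Thus $(a,b,c,d)=(y,y_0,x_1,x_0)$ satisfies (1.1), and $G$ is a quotient of $W(F_4)$.

The conjugacy class of $y$ contains the six long reflections of $J$. One of them is $y_1$, so the class also contains the three long reflections of $K$. These three commute with $y$ and differ from $y$, whereas $y_1$ is the only long reflection of $J$ with both properties. So $y$ has at least eight conjugates, and
$$|G|\geqslant 8\,|C_G(y)|=8\cdot96>\tfrac12\,|W(F_4)|.$$
The quotient map is therefore an isomorphism. □
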